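\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cit}[theorem]{Citation}
\newtheorem*{main:split}{Theorem~\ref{thrm:split}}
\newtheorem*{main:raags}{Corollary~\ref{cor:raags}}
\newtheorem*{main:qi}{Theorem~\ref{thrm:qi}}
\newtheorem*{main:tree}{Theorem~\ref{thrm:tree}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\st}{\operatorname{st}}

\begin{document}

\title[Quasi-isometry and abelian splittings of RAAGs]{Quasi-isometry invariance for abelian splittings of right-angled Artin groups}
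\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F65; Secondary 20E08, 20F36}
\keywords{Right-angled Artin group, quasi-isometry, abelian splitting, coarse separation, JSJ decomposition}

\begin{abstract}
Let $G$ be any finitely generated group quasi-isometric to a non-abelian right-angled Artin group $A_\Gamma$. We prove that if $G$ splits over a virtually $\Z^n$ subgroup then $A_\Gamma$ splits over $\Z^n$, and that $G$ does split over such a subgroup whenever $\Gamma$ has a clique minimal separator with $n$ vertices. Thus the least rank of a virtually abelian splitting is constant on the quasi-isometry class of $A_\Gamma$, and among right-angled Artin groups so is the whole set of ranks. More precisely, $G$ is the fundamental group of a graph of groups modeled on the decomposition of $\Gamma$ along its separating cliques. The main tool is a family of random paths, drawn in random copies of the right-angled Coxeter group inside $A_\Gamma$.
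\end{abstract}

\maketitle
\thispagestyle{empty}

\section*{Introduction}

A group $G$ \emph{splits} over a subgroup $C$ if $G=G_1*_C G_2$ with $G_1\ne C\ne G_2$, or if $G$ is an HNN-extension over $C$. Splitting over a finite subgroup is a quasi-isometry invariant by Stallings' theorem. Papasoglu \cite{pap05} proved the same for splitting over a two-ended subgroup, among one-ended finitely presented groups that are not virtually surface groups. In higher rank there are results under additional hypotheses \cite{msw03,msw11,mar18}. Here we treat all ranks, for all groups quasi-isometric to a right-angled Artin group (RAAG).

The RAAG $A_\Gamma$ of a finite simplicial graph $\Gamma$ is generated by the vertices of $\Gamma$, subject to the relations that adjacent vertices commute. Suppose $\Gamma$ is not a clique. Groves and Hull \cite{gh17} showed that $A_\Gamma$ splits over an abelian subgroup exactly when $\Gamma$ has a separating clique. Zaremsky \cite{zar19} showed that if $A_\Gamma$ is commensurable to a group splitting over $\Z^n$, then $\Gamma$ has a separating clique with at most $n$ vertices. His theorem has recently been improved in two directions. Bensaid, Genevois and Tessera \cite{bgt26b} kept commensurability and found the exact rank: if $A_\Gamma$ virtually splits over $\Z^n$ then it splits over $\Z^n$. For quasi-isometry, they proved in \cite{bgt26a} that $A_\Gamma$ is coarsely separated by a family of subexponential growth only if $\Gamma$ has a separating clique, and Blot and Salo \cite{bs26} proved that $\Gamma$ has a separating clique if some group quasi-isometric to $A_\Gamma$ splits over an amenable subgroup. These last two statements do not record the rank, and they do not produce splittings of groups other than $A_\Gamma$. We do both.

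Call a clique $K\subseteq\Gamma$ \emph{tight} if $\Gamma\setminus K$ has at least two components that each contain a neighbor of every vertex of $K$. In graph theory these are the \emph{clique minimal separators}. Every separating clique that is minimal under inclusion is tight. Our main results are:

\begin{main:split}
Let $\Gamma$ be a non-clique graph and $G$ a finitely generated group quasi-isometric to $A_\Gamma$.
\begin{enumerate}
\item If $G$ splits over a virtually $\Z^n$ subgroup, then some $n$-clique of $\Gamma$ contains a separating clique, and $A_\Gamma$ splits over $\Z^n$.
\item If $\Gamma$ has a tight $n$-clique, then $G$ splits over a virtually $\Z^n$ subgroup.
\item If $G$ splits over an amenable subgroup $C$, then $C$ contains $\Z^{|K|}$ for some tight clique $K$ of $\Gamma$.
\end{enumerate}
In particular, $G$ splits over a virtually abelian subgroup of rank at most $n$ if and only if $\Gamma$ has a separating clique with at most $n$ vertices.
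\end{main:split}

\begin{main:raags}
If $A_\Gamma$ and $A_\Delta$ are quasi-isometric then, for every $n$, one splits over $\Z^n$ if and only if the other does, and $\Gamma$ has a tight $n$-clique if and only if $\Delta$ does.
\end{main:raags}

One would like (1) to be an equivalence for every $n$ and every $G$, but this is false. Example~\ref{ex:sharp} gives a finite extension of $\Z^2*\Z^2$ that does not split over any two-ended subgroup.

Behind Theorem~\ref{thrm:split} are two structural results. An \emph{atom} of $\Gamma$ is a maximal induced subgraph having no separating clique of its own. An atom is \emph{hanging} if it is the star of a vertex whose link is a tight clique, and \emph{rigid} otherwise. A \emph{tight flat} of \emph{rank} $k$ is a coset $gA_K$ with $K$ a tight $k$-clique. A \emph{rigid coset} is a coset $gA_\Theta$ with $\Theta$ a rigid atom.

\begin{main:qi}
Let $f\colon A_\Gamma\to A_\Delta$ be a quasi-isometry of non-abelian RAAGs. Then $f$ maps every tight flat to within Hausdorff distance $R$ of a tight flat of the same rank, and every rigid coset to within Hausdorff distance $R$ of a rigid coset. Here $R$ depends only on $\Gamma$, $\Delta$ and the constants of $f$.
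\end{main:qi}

Given a quasi-isometry $f\colon G\to A_\Gamma$, say that a subgroup $H\le G$ \emph{shadows} $X\subseteq A_\Gamma$ if $f(H)$ is at finite Hausdorff distance from $X$.

\begin{main:tree}
Let $\Gamma$ be a non-clique graph and $f\colon G\to A_\Gamma$ a quasi-isometry, with $G$ finitely generated. Then $G$ acts minimally and without inversions on a tree so that:
\begin{enumerate}
\item every edge stabilizer shadows a tight flat, and every tight flat is shadowed by an edge stabilizer;
\item every vertex stabilizer shadows a tight flat or a rigid coset, and every rigid coset is shadowed by the stabilizer of exactly one vertex.
\end{enumerate}
\end{main:tree}

So $G$ has a decomposition of JSJ type, with virtually abelian edge groups. Each vertex group is either virtually abelian, or quasi-isometric to the RAAG of a non-clique atom, in which case it does not split over any amenable subgroup. For ranks $0$ and $1$, statements of this kind come from \cite{pw02,pap05}, and Margolis \cite{mar20} used the rank $1$ case to classify many RAAGs up to quasi-isometry. The fact that non-abelian atoms are sent near atoms is in \cite{bgt26a}. What Theorem~\ref{thrm:qi} adds concerns the tight flats and the abelian atoms.

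Our proofs rest on Proposition~\ref{prop:paths}, which joins two points of a non-abelian atom by a random path that is very unlikely to visit any given distant point. This is in the spirit of the pencils of curves that Bourdon and Pajot \cite{bp99} built on boundaries of hyperbolic buildings. It gives short new proofs of the two quasi-isometry statements from \cite{bgt26a,bs26} quoted above, so we do not need to assume them. It also settles a conjecture of \cite{bgt26a} on graph products. One thing it does not reach is edge groups that merely contain no non-abelian free subgroup. Zaremsky handles these up to commensurability, and we do not know whether they can replace amenable groups in Theorem~\ref{thrm:split}(3).

\medskip

Sections~\ref{sec:coarse} and~\ref{sec:raags} set up coarse separation and the trees on which $A_\Gamma$ acts. Section~\ref{sec:paths} constructs the random paths and applies them to separating sets. Theorem~\ref{thrm:qi} is proved in Section~\ref{sec:qi}, and Theorems~\ref{thrm:tree} and~\ref{thrm:split} in Section~\ref{sec:groups}.

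\section{Coarse separation}\label{sec:coarse}

\subsection{Conventions}

Finitely generated groups carry word metrics, and a \emph{path} is an edge path in the Cayley graph. We write $N_r(X)$ for the closed $r$-neighborhood of $X$. The notation $X\preceq X'$ means that $X\subseteq N_r(X')$ for some $r$, and $X\sim X'$ means that $X\preceq X'\preceq X$. A quasi-inverse of a quasi-isometry $f$ is denoted $\bar f$.

For subgroups $H,H'$ we have $gH\sim gHg^{-1}$ and $N_r(H)\cap N_r(H')\sim H\cap H'$ \cite[Lemma~2.2]{msw11}. Hence $H\preceq H'$ if and only if $H\cap H'$ has finite index in $H$. A subgroup that shadows a coset of a finitely generated group $H'$ is coarsely connected, hence finitely generated, and is quasi-isometric to $H'$. If $H'\cong\Z^n$ then the subgroup is virtually $\Z^n$ (see \cite[Theorem~1.1]{sha04}).

\begin{definition}[Separation]
A set $Z$ \emph{$D$-separates} a set $X$ if there are $x,y\in X$, both at distance greater than $D$ from $Z$, such that every path from $x$ to $y$ meets $Z$. The paths are allowed to leave $X$.
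\end{definition}

If $Z$ $D$-separates $X$ and $f$ is a quasi-isometry, then $N_r(f(Z))$ $D'$-separates $f(X)$, where $r$ depends only on the constants of $f$, and $D'\to\infty$ as $D\to\infty$ at a rate depending only on these constants. Indeed, $\bar f$ turns a path that stays far from $f(Z)$ into a path that avoids $Z$. Moving $X$, or enlarging $Z$, by a bounded amount only changes a large $D$ by a bounded amount. We use these facts without comment.

\subsection{Trees of spaces}

Let a finitely generated group act on a tree without inversions and with finitely many orbits of edges. After choosing orbit representatives, each vertex $t$ and each edge $e$ corresponds to a left coset $X_t$ or $Z_e$ of the stabilizer of its representative. These are the \emph{vertex spaces} and \emph{edge spaces}. A ball meets $X_t$ or $Z_e$ for only finitely many $t$ and $e$.

\begin{lemma}\label{lem:tree}
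There is a constant $c$ with the following properties.
\begin{enumerate}
\item If $t$ is an endpoint of $e$ then $Z_e\subseteq N_c(X_t)$. If $e$ separates $t$ from $t'$ then every path from $X_t$ to $X_{t'}$ meets $N_c(Z_e)$, and so $N_r(X_t)\cap N_r(X_{t'})\subseteq N_{r+c}(Z_e)$.
\item If $e$ lies in a subtree $S$ with no leaves, then $N_c(Z_e)$ $D$-separates $\bigcup_{t\in S}X_t$ for every $D$.
\item If $X\neq\emptyset$ is not $D$-separated by any $N_c(Z_e)$, then $X\subseteq N_{D+2c}(X_t)$ for some $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t_0$ be a representative vertex, so that $g\in X_{gt_0}$ for all $g$.

(1) The first claim holds because there are finitely many orbits. Let $\mathcal F$ be the finite set of edges that separate $t_0$ from a representative vertex, or from $st_0$ with $s^{\pm1}$ a generator. Take $c$ so large that $1\in N_c(Z_e)$ for all $e\in\mathcal F$. If $g_0,\dots,g_\ell$ is a path from $X_t$ to $X_{t'}$, then $e$ separates two consecutive terms of $t,g_0t_0,\dots,g_\ell t_0,t'$. So $g_i^{-1}e\in\mathcal F$ for some $i$, and $g_i\in N_c(Z_e)$.

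(2) The map $g\mapsto gt_0$ is Lipschitz and sends $X_t$ and $Z_e$ boundedly close to $t$ and $e$. So $X_t$ is far from $Z_e$ when $t$ is far from $e$. Both sides of $e$ in $S$ are unbounded, and (1) applies.

(3) By (1), the vertices $xt_0$ with $x\in X\setminus N_{D+c}(Z_e)$ all lie on one side of $e$. Orient $e$ toward that side (arbitrarily, if there is no such $x$). Fix $x_0\in X$, start at $x_0t_0$, and follow outgoing edges for as long as possible. Each edge $e$ we use has $x_0\in N_{D+c}(Z_e)$, so we stop at some vertex $t$. Now let $x\in X$. If $xt_0=t$ then $x\in X_t$. Otherwise the first edge $e$ on the way from $t$ to $xt_0$ points away from $xt_0$, so $x\in N_{D+c}(Z_e)\subseteq N_{D+2c}(X_t)$.
\end{proof}

\section{Right-angled Artin groups}\label{sec:raags}

From now on $\Gamma$ is a finite simplicial graph that is not a clique. Subgraphs are induced, and cliques may be empty. A clique $K$ is \emph{separating} if $\Gamma\setminus K$ is disconnected. A component of $\Gamma\setminus K$ is \emph{full} if it contains a neighbor of every vertex of $K$. The link $\lk K$ consists of the vertices outside $K$ that are adjacent to all of $K$, and $\st K=K\cup\lk K$.

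\begin{lemma}\label{lem:cosets}
If $gA_\Lambda\preceq hA_{\Lambda'}$ then $\Lambda\subseteq\Lambda'$. If $K$ is a clique and $gA_K\subseteq N_r(hA_K)$, then $h^{-1}g\in A_{\st K}$ and $hA_K\subseteq N_r(gA_K)$.
\end{lemma}

\begin{proof}
For $v\notin\Lambda'$ the exponent sum of $v$ is bounded on every neighborhood of $hA_{\Lambda'}$, which gives the first claim. For the second, assume $h=1$. For each $v\in K$ some $gv^ng^{-1}$ with $n\ne0$ lies in $A_K$, and abelianizing shows that it equals $v^n$. The centralizer of $v^n$ is $A_{\st v}$ \cite{ser89}, so $g\in A_{\st K}$. Thus $g$ centralizes $A_K$. Left multiplication by $A_K$ is then transitive on both $A_K$ and $gA_K$, and the last claim follows.
\end{proof}

\subsection{Atoms and blocks}

The next lemma is known in graph theory \cite{lei93,bps14}, and a variant is used in \cite{bgt26b}. We include its short proof.

\begin{lemma}\label{lem:atoms}
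There is a tree $\tau$ whose vertices are the atoms of $\Gamma$, such that the atoms containing any given vertex of $\Gamma$ span a subtree, and the intersections of adjacent atoms are exactly the tight cliques.
\end{lemma}

\begin{proof}
We induct on the number of vertices, allowing all graphs. If there is no separating clique then $\tau$ is a point. Otherwise let $K$ be a smallest separating clique, so that every component of $\Gamma\setminus K$ is full. Write $\Gamma=\Gamma_1\cup\Gamma_2$ with $\Gamma_1\cap\Gamma_2=K$ and $\Gamma_i\ne K$.

Let $L\ne K$ be a clique in $\Gamma_1$. If $K\subseteq L$, then $\Gamma\setminus L$ and $\Gamma_1\setminus L$ have the same full components. If not, then $\Gamma_2\setminus L$ is connected, and intersecting with $\Gamma_1$ is a bijection between their components that preserves fullness. So the tight cliques of $\Gamma$ are $K$ and those of $\Gamma_1$ and $\Gamma_2$.

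Let $\tau_i$ be the tree for $\Gamma_i$. The clique $K$ is not an atom of $\Gamma_i$, since an edge of $\tau_i$ at $K$ would give a smaller tight clique. Every atom of $\Gamma$ lies in $\Gamma_1$ or $\Gamma_2$, so the atoms of $\Gamma$ are those of $\Gamma_1$ and $\Gamma_2$. Join $\tau_1$ to $\tau_2$ by an edge between two atoms containing $K$.
\end{proof}

Fix $\tau$. \emph{Label} each edge by the intersection of its endpoints, and call the size of the label the \emph{rank} of the edge. Each tight clique lies properly in at least two atoms, so no atom lies in a tight clique. If $\st v$ is a hanging atom with $K=\lk v$, then no other atom contains $v$. So all labels at $\st v$ lie in $K$, and one of them equals $K$.

\begin{definition}[Block]
Delete from $\tau$ the edges of rank less than $k$. For each remaining component, other than those consisting of a single hanging atom, the union $\Lambda$ of its atoms is a \emph{$k$-block}. The cosets $gA_\Lambda$ are \emph{$k$-block cosets}.
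\end{definition}

The only $0$-block is $\Gamma$, and for large $k$ the $k$-blocks are the rigid atoms. A $k$-block that is a clique is a rigid atom.

\subsection{A sequence of trees}

The tree $\tau$ presents $A_\Gamma$ as a tree of groups. We modify it in two steps. First, for each hanging atom $K\cup\{v\}$, replace its vertex group by $A_K$ and attach a loop labeled $K$ with stable letter $v$. Second, as long as there is a non-loop edge whose group equals the group at one of its endpoints, contract it. Call the resulting graph of groups $\mathcal G$ and its Bass--Serre tree $T$. Let $T_k$ be obtained from $T$ by collapsing all edges of rank at least $k$. Vertex and edge spaces are always taken to be cosets of the subgroups $A_\Lambda$.

\begin{lemma}\label{lem:Tk}
\begin{enumerate}
\item The edge spaces of $T_k$ are the tight flats of rank less than $k$. Each $k$-block coset is the space of exactly one vertex of $T_k$. All other vertex spaces are tight flats of rank less than $k$.
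\item If $B$ is a $k$-block coset then $B\not\preceq X$, for $X$ any tight flat or any other $k$-block coset.
\item Let $B=gA_\Lambda$ be a $k$-block coset and $S_B\subseteq T_{k+1}$ its preimage. A tight flat $P$ of rank $k$ is an edge space of $S_B$ if and only if $P\preceq B$, and this holds for some $B$.
\item If $S_B$ is a point then $B$ is a $(k+1)$-block coset. Otherwise $S_B$ has no leaves, $\Lambda$ is not a clique, and one of the following holds:
\begin{enumerate}
\item[(a)] every vertex space of $S_B$ is a $(k+1)$-block coset;
\item[(b)] $A_\Lambda=A_K\times F_m$ with $K$ a tight $k$-clique and $m\ge2$, and $S_B$ is the Cayley tree of $F_m$, with the cosets of $A_K$ in $B$ as vertex and edge spaces.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose first that we collapse the edges of rank at least $k$ before doing any contractions. A hanging atom $K\cup\{v\}$ with $|K|\geq k$ has its loop collapsed and becomes part of a $k$-block. One with $|K|<k$ remains a vertex with group $A_K$. So the vertex groups are as claimed. Contracting an edge of rank at least $k$ does not affect this, and contracting an edge of smaller rank only deletes a vertex with group $A_K$, $|K|<k$. A vertex with group $A_K$, for $K$ tight, always carries a loop labeled $K$. So no label is lost.

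(2) A block contains an atom, so Lemma~\ref{lem:cosets} rules out tight flats. If $B\preceq B'\ne B$, then $B\preceq Z_e$ for some edge $e$ of $T_k$ by Lemma~\ref{lem:tree}(1), and we have just ruled this out.

(3) An edge with space $P$ collapses to a vertex of $T_k$ whose space contains $P$, and by (1) this space is a block coset. If also $P\preceq B$ for a different vertex $B$, then $P\preceq Z_e$ for an edge $e$ of rank less than $k$. This contradicts Lemma~\ref{lem:cosets}.

(4) The first claim follows from (1), so suppose $S_B$ has an edge. If some vertex space of $S_B$ is a tight flat, it has rank $k$ and comes from a single vertex of $\mathcal G$. Since no further contraction is possible, all edges of rank $k$ at that vertex of $\mathcal G$ are loops. This gives (b), for some $m\ge1$. Otherwise (a) holds, and each edge group is proper in the adjacent vertex groups. In both cases there are no leaves. So $gA_\Lambda g^{-1}$ acts cocompactly on an unbounded tree, and $\Lambda$ is not a rigid atom. Hence $\Lambda$ is not a clique, and $m\ge2$ in (b).
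\end{proof}

\section{Separating sets in RAAGs}\label{sec:paths}

\subsection{Random paths}

Call a subgraph $\Lambda\subseteq\Gamma$ \emph{sturdy} if it lies in a non-clique atom, or if it is a clique whose link is not a clique. Every tight clique $K$ is sturdy. Indeed, $K$ lies in two atoms, and if both are cliques then their union contains two non-adjacent vertices of $\lk K$.

Let $W_\Theta$ be the right-angled Coxeter group of a graph $\Theta$. A word $s_1^{n_1}\cdots s_m^{n_m}$, with $s_i\in\Theta$ and $n_i\ne0$, is \emph{reduced} if one cannot bring two syllables with the same letter together by swapping consecutive syllables whose letters are adjacent in $\Theta$.

\begin{cit}\label{cit:normal}
Every element of $A_\Theta$ is represented by a reduced word, unique up to such swaps, and this word is geodesic. The same holds in $W_\Theta$, with all exponents equal to $1$ \cite{gre90}. If $\Theta$ is not a clique and has no separating clique, then $W_\Theta$ is one-ended \cite[Theorem~8.7.2]{dav08}.
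\end{cit}

\begin{proposition}[Random paths]\label{prop:paths}
There are $\kappa>1$ and $\omega\colon A_\Gamma\to[0,\infty)$ with $\sum_z\omega(z)^2\kappa^{|z|}<\infty$ and the following property. Let $x$ and $y$ lie in a common coset of $A_\Lambda$, with $\Lambda$ sturdy. Then there is a random path from $x$ to $y$, of length bounded in terms of $d(x,y)$, that visits each $z\in A_\Gamma$ with probability at most $\omega(x^{-1}z)+\omega(y^{-1}z)$.
\end{proposition}

\begin{proof}
Let $N$ be the number of vertices of $\Gamma$, put $q=N+1$, and fix $\kappa>1$ with $N\kappa^q<q$. For $\xi\colon A_\Gamma\to[0,\infty)$ put
$$\|\xi\|^2=\sum_z\xi(z)^2\kappa^{|z|}\qquad\text{and}\qquad \xi^{+r}(z)=\sum_{|u|\le r}\xi(zu).$$
Then $\|\xi^{+r}\|\le C_r\|\xi\|$ for a constant $C_r$. If $\xi$ is the law of a random element, then $\xi^{+r}(z)$ is the probability that this element lies in $N_r(z)$.

By translation we may assume $x=1$ and $y\in A_\Lambda$. If $\Lambda$ lies in a non-clique atom, let $\Theta$ be such an atom and let $a,b\in\Theta$ be non-adjacent. Otherwise choose non-adjacent $a,b\in\lk\Lambda$ and let $\Theta=\Lambda\cup\{a,b\}$. Write $W=W_\Theta$.

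\emph{A random copy of $W$.} Associate to each edge $\{w,ws\}$ of the Cayley graph of $W$ the reflection $wsw^{-1}$. The edges of a geodesic have distinct reflections. Write $y=u_1^{n_1}\cdots u_m^{n_m}$ in reduced form and put $w_0=u_1\cdots u_m\in W$. Call the $m$ reflections met along this word \emph{special}, and give the $i$th one the value $\lambda=n_i$. Give every other reflection $r$ a value $\lambda(r)\in\{1,\dots,q\}$, uniformly and independently at random. For a reduced word $w=s_1\cdots s_j$ with reflections $r_1,\dots,r_j$, define
$$\phi(w)=s_1^{\lambda(r_1)}\cdots s_j^{\lambda(r_j)}\in A_\Gamma.$$
Swapping two commuting letters swaps their reflections, so $\phi$ is well defined. We have $\phi(1)=1$ and $\phi(w_0)=y$. The endpoints of an edge with letter $s$ and reflection $r$ are sent to the endpoints of a path reading $s^{\pm\lambda(r)}$. So $\phi$ sends paths to paths.

The word defining $\phi(w)$ is reduced, so $\phi(w)$ determines $w$ and the values $\lambda(r_i)$. Thus the laws $p_w$ of the elements $\phi(w)$ have disjoint supports. Each $p_w$ is uniform on at least $q^{|w|-m}$ elements, all of length at most $q|w|+|y|$. Hence
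\begin{equation}\label{eq:tail}
\Big\|\sum_{|w|\ge R}p_w\Big\|^2\le\sum_{j\ge R}N^jq^{m-j}\kappa^{qj+|y|}\longrightarrow0\qquad\text{as }R\to\infty.
\end{equation}

\emph{Two rays.} Since $a$ and $b$ do not commute, they cannot both be last letters of reduced words for $w_0$. So one of $w_0abab\cdots$ and $w_0baba\cdots$ is reduced, and gives a ray $\rho'$ from $w_0$ that meets no special reflection. The same argument for $w_0^{-1}$ gives an alternating ray $\rho$ from $1$ that meets no special reflection. These rays define the same end of $W$. If $\Theta$ is an atom, this is because $W$ is one-ended. In the other case $w_0$ commutes with $a$ and $b$, so we can take both rays to read $abab\cdots$, and they stay a bounded distance apart.

For non-adjacent $s,s'\in\Gamma$, let $\xi_{s,s'}$ be the sum over $j\ge0$ of the laws of the alternating words $s^{e_1}s'^{e_2}s^{e_3}\cdots$ with $j$ syllables, where the $e_i$ are independent and uniform in $\{1,\dots,q\}$. Then $\|\xi_{s,s'}\|^2\le\sum_jq^{-j}\kappa^{qj}<\infty$. Let $\xi$ be the sum of the $\xi_{s,s'}$ over all ordered pairs. It does not depend on $y$. The paths $\phi(\rho)$ and $\phi(\rho')$ visit $z$ with probability at most $\xi^{+q}(z)$ and $\xi^{+q}(y^{-1}z)$ respectively.

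\emph{The path.} Given $R$, choose a finite path in $W$ that leaves $1$ along $\rho$, passes to $\rho'$ through elements of length at least $R$, and returns along $\rho'$ to $w_0$. Its image under $\phi$ is a random path from $1$ to $y$, of bounded length. It visits $z$ with probability at most
$$\xi^{+q}(z)+\xi^{+q}(y^{-1}z)+\eta_y(z),\qquad\text{where }\eta_y=\Big(\sum_{|w|\ge R}p_w\Big)^{+(q+|y|)}.$$
Carry out this construction once for each of the countably many $y$. By \eqref{eq:tail} we can choose the numbers $R=R(y)$ so that $\sum_y\|\eta_y\|<\infty$. Then $\omega=\xi^{+q}+\sum_y\eta_y$ works.
\end{proof}

\subsection{Thin sets}

Let $\beta$ be a \emph{subexponential} function, meaning that $\frac1r\log\beta(r)\to0$. A set $Z$ is \emph{$\beta$-thin} if $|Z\cap N_r(x)|\le\beta(r)$ for all $x$ and $r$.

\begin{corollary}\label{cor:thin}
There is $D=D(\beta,\Gamma)$ such that no $\beta$-thin set $D$-separates a coset $gA_\Lambda$ with $\Lambda$ sturdy.
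\end{corollary}

\begin{proof}
If $Z$ is $\beta$-thin and $d(x,Z)>D$, then the Cauchy--Schwarz inequality gives
$$\sum_{z\in Z}\omega(x^{-1}z)\le\|\omega\|\Big(\sum_{j>D}\beta(j)\kappa^{-j}\Big)^{1/2}.$$
This is less than $1/2$ for large $D$. So a random path between two such points avoids $Z$ with positive probability.
\end{proof}

When $\Gamma$ has no separating clique, $\Gamma$ is itself sturdy and we recover the main theorem of \cite{bgt26a}. The two proofs above also apply to any graph product of infinite finitely generated groups, since Green's normal form is available there. One replaces $s,s^2,\dots,s^q$ by $q$ non-trivial elements of the vertex group of length at most $q$. So such a graph product, over a non-clique graph with no separating clique, is not coarsely separated by a family of subexponential growth. This is the non-trivial direction of the conjecture made in \cite{bgt26a} for virtually nilpotent vertex groups.

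The next proposition is a quantitative relative of the chaining arguments in \cite{bgt26a,bgt26b}. Unlike there, we must also chain through abelian atoms, which may well be separated.

\begin{proposition}[Separating sets contain tight flats]\label{prop:contains}
Suppose $Z\subseteq A_\Gamma$ does not $D$-separate any tight flat or any coset of a non-clique atom. If $Z$ $D$-separates $gA_\Lambda$, where $\Lambda$ is a non-clique $k$-block, then $N_{D+1}(Z)$ contains a tight flat of rank at least $k$.
\end{proposition}

\begin{proof}
By hypothesis $\Lambda$ is not an atom, so it comes from a subtree $\tau'\subseteq\tau$ with at least one edge. Suppose the conclusion fails. Then for each label $K$ of $\tau'$ and each $h\in gA_\Lambda$, the flat $hA_K$ has a point at distance more than $D+1$ from $Z$. All its points at distance more than $D$ from $Z$ lie in one component $\chi(h,K)$ of the complement of $Z$ in the Cayley graph.

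Let $K,K'$ label edges of $\tau'$ at an atom $\Theta$, and let $h'\in hA_\Theta$. We claim that $\chi(h,K)=\chi(h',K')$. If $\Theta$ is not a clique, this holds by hypothesis. Suppose $\Theta$ is a clique, and take $x\in hA_K$ with $d(x,Z)>D+1$. For $s\in\Theta^{\pm1}$ the neighbor $xs$ of $x$ lies in $hsA_K$ and has $d(xs,Z)>D$. So $\chi(h,K)=\chi(hs,K)$. Hence $\chi(\cdot,K)$ is constant on $hA_\Theta$, and likewise so is $\chi(\cdot,K')$. The two agree at $x$, which proves the claim.

As $\tau'$ is connected, $\chi(h,K)$ does not depend on $K$. As the atoms of $\tau'$ cover $\Lambda$, it does not depend on $h$ either. Since $h\in hA_K$, all points of $gA_\Lambda$ at distance more than $D$ from $Z$ lie in one component. This is a contradiction.
\end{proof}

For blocks that are cliques we need only the following.

\begin{lemma}\label{lem:rigid_clique}
Let $Q$ be a rigid atom that is a clique, and let $hA_K$ be a tight flat. Then $Z=N_r(hA_K)$ does not $(r+1)$-separate any coset $gA_Q$.
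\end{lemma}

\begin{proof}
We have $Q\not\subseteq K$. Let $\pi\colon A_\Gamma\to\Z^{Q\setminus K}$ record exponent sums, and let
$$\Omega=\{x\in gA_Q\mid\|\pi(x)-\pi(h)\|_\infty>r\}.$$
Then $\Omega$ misses $Z$, and every point of $gA_Q$ is within $r+1$ of $\Omega$. So it suffices to show that $\Omega$ lies in one component of the complement of $Z$. If $|Q\setminus K|\ge2$ then $\Omega$ is connected.

Suppose $Q\setminus K=\{v\}$, so that $\Omega$ consists of two half-spaces. The line $g\langle v\rangle$ has points in both that are arbitrarily far from $Z$. If $\lk v$ is not a clique, then $\{v\}$ is sturdy and Corollary~\ref{cor:thin} finishes the proof. If $\lk v$ is a clique, then $Q=\st v$ and $\lk v\subseteq K$. Now $\Gamma\setminus K$ has a full component other than $\{v\}$. It lies in a full component of $\Gamma\setminus\lk v$ other than $\{v\}$, and $\{v\}$ is also such a full component. So $\lk v$ is tight and $Q$ is hanging, contrary to assumption.
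\end{proof}

\section{Quasi-isometries between RAAGs}\label{sec:qi}

In this section \emph{uniform} means bounded in terms of the two graphs and the quasi-isometry constants, and \emph{close} refers to Hausdorff distance.

\begin{proposition}\label{prop:blocks}
Let $f\colon A_\Gamma\to A_\Delta$ be a quasi-isometry of non-abelian RAAGs, and let $k\ge0$. Then $f$ maps each $k$-block coset uniformly close to a $k$-block coset, and each tight flat of rank less than $k$ uniformly close to a tight flat of the same rank.
\end{proposition}

\begin{proof}
The case $k=0$ is trivial. Assume the statement for $k$, for all quasi-isometries.

Let $P$ be a tight flat of rank $k$. By Lemma~\ref{lem:Tk} it is an edge space of some $S_B$, where $B$ is a coset of a non-clique $k$-block. By Lemma~\ref{lem:tree}(2), $N_c(P)$ $D$-separates $B$ for every $D$. Let $B'$ be the $k$-block coset close to $f(B)$. It has exponential growth, so its block is not a clique. For some uniform $r$, the set $Z=N_r(f(P))$ $D$-separates $B'$ for every $D$. Also $Z$ is $\beta$-thin for a uniform polynomial $\beta$ of degree $k$. By Corollary~\ref{cor:thin} and Proposition~\ref{prop:contains}, a uniform neighborhood of $f(P)$ contains a tight flat $P'$ of rank at least $k$. Comparing growth, the rank is exactly $k$.

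Apply the same argument to $P'$ and $\bar f$. We get a tight flat $P''$ of rank $k$ in a uniform neighborhood of $\bar f(P')$, and hence of $P$. By Lemma~\ref{lem:cosets}, $P$ lies in a uniform neighborhood of $P''$, and hence of $\bar f(P')$. So $f(P)$ is uniformly close to $P'$. This proves the statement about flats for $k+1$.

Now let $B$ be a $(k+1)$-block coset of $A_\Gamma$, and let $e$ be an edge of the tree $T_{k+1}$ for $\Delta$. We know that $\bar f(Z_e)$ is uniformly close to a tight flat $P$ of rank at most $k$. If $N_c(Z_e)$ $D$-separates $f(B)$ with $D$ large, then $N_r(P)$ $D'$-separates $B$, with $r$ uniform and $D'$ large. This is impossible once $D'$ exceeds a uniform bound. If the block is a clique, this is Lemma~\ref{lem:rigid_clique}. Otherwise it follows from Corollary~\ref{cor:thin} and Proposition~\ref{prop:contains}, since no neighborhood of $P$ contains a tight flat of rank greater than $k$.

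By Lemma~\ref{lem:tree}(3), $f(B)$ lies in a uniform neighborhood of a vertex space $B'$ of $T_{k+1}$. If $B'$ were a tight flat of rank at most $k$, then $\bar f(B')$ would be close to a tight flat, contradicting Lemma~\ref{lem:Tk}(2). So $B'$ is a $(k+1)$-block coset. In the same way $\bar f(B')$ lies in a uniform neighborhood of a $(k+1)$-block coset $B''$. Then $B\preceq B''$, so $B''=B$, and $f(B)$ is uniformly close to $B'$.
\end{proof}

Taking $k$ larger than the number of vertices of either graph, we get:

\begin{theorem}\label{thrm:qi}
Let $f\colon A_\Gamma\to A_\Delta$ be a quasi-isometry of non-abelian RAAGs. Then $f$ maps every tight flat to within Hausdorff distance $R$ of a tight flat of the same rank, and every rigid coset to within Hausdorff distance $R$ of a rigid coset. Here $R$ depends only on $\Gamma$, $\Delta$ and the constants of $f$. \qed
\end{theorem}

In particular, the set of quasi-isometry types of the groups $A_\Theta$, for $\Theta$ a rigid atom, is a quasi-isometry invariant of $A_\Gamma$. Hanging atoms have to be excluded, since a quasi-isometry of $F_2$ need not send the axis of a generator near a coset of a generator.

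\section{Groups quasi-isometric to RAAGs}\label{sec:groups}

Fix a finitely generated group $G$ and a quasi-isometry $f\colon G\to A_\Gamma$. For $g\in G$ let $f_g(x)=f(g\bar f(x))$. These are quasi-isometries of $A_\Gamma$ with common constants, and $f_gf_h$ is uniformly close to $f_{gh}$. For fixed $x$, the distance from $f_g(x)$ to $f(g)$ is bounded independently of $g$.

By Proposition~\ref{prop:blocks} and Lemma~\ref{lem:Tk}(2), for each $k$-block coset $B$ there is a unique $k$-block coset $g\cdot B$ with $g\cdot B\sim f_g(B)$, and the two are uniformly close. This defines an action of $G$ on the set of $k$-block cosets.

\begin{lemma}\label{lem:stab}
The stabilizer $G_B$ of a $k$-block coset $B$ shadows $B$.
\end{lemma}

\begin{proof}
Fix $x\in B$. For $g\in G_B$ the point $f_g(x)$ is uniformly near $B$, so $f(G_B)\preceq B$. Conversely, if $f(g)\in N_r(B)$ then $g^{-1}\cdot B$ meets a ball that depends only on $r$. This leaves finitely many possibilities for $g^{-1}\cdot B$. So these $g$ lie in finitely many cosets $G_Bg_i$, and $B\preceq f(G_B)$.
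\end{proof}

\subsection{Constructing the tree}

We need two results that produce actions on trees.

\begin{cit}\cite[Theorem~1]{msw03}\label{cit:msw}
Every cobounded quasi-action of a group on the Cayley tree of $F_m$, $m\ge2$, is quasi-conjugate to an isometric action on a tree of bounded valence.
\end{cit}

For a set $U$ of vertices of a graph, let $\delta U$ be the set of edges joining $U$ to its complement. Call $U$ a \emph{bond} of \emph{size} $|\delta U|$ if $U$ and its complement are both non-empty and connected.

\begin{cit}[{\cite[Theorem~II.2.20]{dd89}, \cite[Proposition~4.1]{tw93}}]\label{cit:dd}
Let a group $H$ act on a connected graph $Y$, not necessarily locally finite, and let $n\ge1$. Each edge of $Y$ lies in $\delta U$ for only finitely many bonds $U$ of size at most $n$. There is an action of $H$ on a tree $S'$, possibly with inversions, and an equivariant map $\nu\colon V(Y)\to V(S')$ with the following properties. The preimages of the half-trees of $S'$ are pairwise distinct bonds of size at most $n$, and every $U$ with $|\delta U|\le n$ is a finite Boolean combination of these preimages.
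\end{cit}

\begin{proposition}[Splitting one block]\label{prop:one_block}
Let $B$ be a $k$-block coset such that $S=S_B$ has an edge. Then $G_B$ acts minimally and without inversions on a tree $S'$ so that:
\begin{enumerate}
\item every edge stabilizer shadows a tight flat, and every edge space of $S$ is shadowed by an edge stabilizer;
\item the $(k+1)$-block cosets in $S$ inject equivariantly into $V(S')$, and the stabilizers of the remaining vertices shadow tight flats;
\item every subgroup of $G_B$ that shadows a tight flat fixes a vertex.
\end{enumerate}
\end{proposition}

\begin{proof}
The $(k+1)$-block cosets in $S$ are exactly the $(k+1)$-block cosets $y$ with $y\preceq B$. So $G_B$ permutes them and contains their stabilizers. We prove (1) and (2) separately in the two cases of Lemma~\ref{lem:Tk}(4).

\emph{Case (b).} Here $S$ is the Cayley tree of $F_m$, and its vertices are the cosets of $A_K$ in $B$, with the Hausdorff metric. By Theorem~\ref{thrm:qi} and Lemma~\ref{lem:Tk}(3), each $f_h$ with $h\in G_B$ maps each of these cosets uniformly close to another. So $G_B$ quasi-acts on $S$, coboundedly by Lemma~\ref{lem:stab}. Let $S'$ be the minimal subtree of the action given by Citation~\ref{cit:msw}, subdivided to remove inversions.

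Let $t\in V(S')$ and let $P$ be one of the cosets. An element $h\in G_B$ moves $t$ a bounded amount exactly when $f(h)$ is a bounded distance from $P$. So for large $r$ the set $\{h\mid d(ht,t)\le r\}$ has image $\sim P$. As $S'$ is locally finite, this set is a finite union of right cosets of the stabilizer of $t$. Hence all vertex and edge stabilizers shadow $P$. Every vertex or edge space of $S$ is $\sim P$, so (1) and (2) hold.

\emph{Case (a).} Now $G_B$ acts on $V(S)$, though it need not preserve adjacency. Let $Y\supseteq S$ be the graph on $V(S)$ whose edges are the $G_B$-translates of the edges of $S$. We identify each vertex with its coset. By Theorem~\ref{thrm:qi} there is a constant $R$ such that, for every edge $\epsilon=\{y,y'\}$ of $Y$, the set $N_R(y)\cap N_R(y')$ contains a tight flat $P_\epsilon$ of rank $k$. Since $G_B$ shadows $B$, we can translate $\epsilon$ so that both $y$ and $y'$ meet a fixed ball. So $Y$ has finitely many orbits of edges.

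Say that $\epsilon$ \emph{spans} the edges of the geodesic from $y$ to $y'$ in $S$. If $\epsilon$ spans $e$, then Lemma~\ref{lem:tree}(1) gives $P_\epsilon\subseteq N_{R+c}(Z_e)$, and Lemma~\ref{lem:cosets} gives $Z_e\subseteq N_{R+c}(P_\epsilon)$. This has two consequences. First, $G_y\cap G_{y'}$ shadows $P_\epsilon\sim Z_e$, by Lemmas~\ref{lem:stab} and~\ref{lem:tree}(1). Second, $y$ and $y'$ both come within $2R+c$ of any given point of $Z_e$. So there is an $n$ such that each edge of $S$ is spanned by at most $n$ edges of $Y$. In other words, the half-trees of $S$ are bonds of $Y$ of size at most $n$.

Take $S'$ and $\nu$ from Citation~\ref{cit:dd}. Any two vertices are separated by a half-tree of $S$, and hence by the preimage of a half-tree of $S'$. So $\nu$ is injective.

We next show that the flats $P_\epsilon$, for $\epsilon\in\delta U$ with $U$ a bond, are all equivalent under $\sim$. Any two edges of $\delta U$ lie on a simple cycle. So it suffices to consider consecutive edges $\epsilon=\{y_0,y_1\}$ and $\epsilon'=\{y_1,y_2\}$ of a simple cycle. Let $V$ be the set of $y\ne y_1$ such that the first edge $e$ of the $S$-geodesic from $y_1$ to $y$ has $Z_e\sim P_\epsilon$. Then $y_0\in V$. All edges spanned by a given edge of $Y$ have equivalent edge spaces, so every edge of $Y$ that leaves $V$ ends at $y_1$. Going around the cycle from $y_0$ to $y_2$ shows that $y_2\in V$, and so $P_{\epsilon'}\sim P_\epsilon$.

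The stabilizer of an edge of $S'$ is commensurable with the intersection of the groups $G_y\cap G_{y'}$, over the finitely many edges $\epsilon=\{y,y'\}$ in the corresponding $\delta U$. These groups are commensurable with each other by the previous paragraph. So the stabilizer shadows $P_\epsilon$ for each $\epsilon\in\delta U$. Each edge of $S$ lies in some such $\delta U$, since $\nu$ is injective. This proves (1).

For (2) it suffices to show that a vertex $t$ of infinite valence in $S'$ lies in the image of $\nu$. Let $V_1,V_2,\dots$ be the preimages of the branches at $t$. They are disjoint and non-empty. There are finitely many orbits of bonds of size at most $n$. So there is an $M$ such that each half-tree of $S$ is a Boolean combination of at most $M$ preimages of half-trees of $S'$. At most $M$ branches at $t$ contain one of the edges involved. Hence, for each edge of $S$, one side contains all but at most $M$ of the $V_i$. Orient the edge toward that side.

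There is no infinite directed ray in $S$. Indeed, the half-trees ahead of its edges would decrease to the empty set, and would eventually fail to contain any of $V_1,\dots,V_{M+1}$. So there is a vertex $y$ with no outgoing edge, and then every half-tree of $S$ containing $y$ contains all but finitely many $V_i$. If $\nu(y)\ne t$, then $y\in V_j$ for some $j$. As $\delta V_j$ is finite, $V_j$ contains an intersection of finitely many half-trees of $S$ that contain $y$. So $V_j$ contains almost all the $V_i$, which is absurd. Thus $t=\nu(y)$.

By Lemma~\ref{lem:Tk}(2), $G_y$ stabilizes no edge of $S'$. So $\nu(y)$ is its only fixed point, and lies in every invariant subtree. Every edge of $S'$ separates two such vertices, so the action is minimal. Subdivide to remove inversions.

\emph{Proof of (3).} Let $E\le G_B$ shadow a tight flat $P$, so that $P\preceq B$. Since $P$ is an edge space of $T$, we have $P\preceq X_t$ for some vertex $t$ of $T_{k+1}$. If $t\notin S$, let $e$ be the last edge of the geodesic from $t$ to $S$. Lemma~\ref{lem:tree}(1), applied in $T_k$, gives $P\preceq Z_e$. So we may assume $t\in S$. In both cases above, $X_t$ is shadowed by a vertex stabilizer of $S'$. This stabilizer contains a finite index subgroup of $E$. So $E$ has a finite orbit in $S'$, and fixes a vertex.
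\end{proof}

\begin{theorem}\label{thrm:tree}
Let $\Gamma$ be a non-clique graph and $f\colon G\to A_\Gamma$ a quasi-isometry, with $G$ finitely generated. Then $G$ acts minimally and without inversions on a tree so that:
\begin{enumerate}
\item every edge stabilizer shadows a tight flat, and every tight flat is shadowed by an edge stabilizer;
\item every vertex stabilizer shadows a tight flat or a rigid coset, and every rigid coset is shadowed by the stabilizer of exactly one vertex.
\end{enumerate}
\end{theorem}

\begin{proof}
We build $G$-trees $\mathcal T_k$ without inversions that have the following properties. Every edge lies on the axis of a hyperbolic element. The $k$-block cosets inject equivariantly into the vertex set. The stabilizers of the other vertices, and of all edges, shadow tight flats. Every tight flat of rank less than $k$ is shadowed by an edge stabilizer.

Let $\mathcal T_0$ be a point. Given $\mathcal T_k$, choose one representative $B$ from each orbit of $k$-block cosets for which $S_B$ has an edge. This condition is $G$-invariant, by Lemma~\ref{lem:Tk}(3) and Theorem~\ref{thrm:qi}. By Proposition~\ref{prop:one_block}(3), the stabilizer of each edge of $\mathcal T_k$ at $B$ fixes a vertex of the tree $S'$ for $B$. So we can equivariantly replace the vertex $B$ by $S'$, attaching the old edges at such fixed vertices (see \cite[Section~2]{gl17}). Call the result $\mathcal T_{k+1}$.

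Old edges keep their stabilizers and still lie on axes. New edges lie on axes because the finitely generated group $G_B$ acts minimally on $S'$. If $H$ shadows $P$ then $gHg^{-1}$ shadows $f_g(P)$. So the remaining properties follow from Proposition~\ref{prop:one_block}, Theorem~\ref{thrm:qi} and Lemma~\ref{lem:Tk}(3),(4).

For large $k$ the tree $\mathcal T_k$ is as required. The uniqueness in (2) comes from Lemma~\ref{lem:Tk}(2).
\end{proof}

\subsection{Amenable subgroups}

We cannot apply Corollary~\ref{cor:thin} to an edge group of $G$, even an abelian one, because we do not know that it is undistorted. Instead we average the random paths over a F\o lner set. Counting over F\o lner sets is also the source of the obstruction used in \cite{bs26}, which was introduced in \cite{bbss25}.

\begin{cit}[Rapid decay]\cite{cr05}\label{cit:rd}
There is a polynomial $p$ such that $\|\xi*\eta\|_2\le p(r)\|\xi\|_2\|\eta\|_2$ for all $\xi,\eta\in\ell^2(A_\Gamma)$ with $\eta$ supported in $N_r(1)$.
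\end{cit}

Let $\omega$ be as in Proposition~\ref{prop:paths}, and let $\omega_D$ be its restriction to the elements of length greater than $D$. Splitting $\omega_D$ over spheres gives
\begin{equation}\label{eq:rd}
\|\xi*\omega_D\|_2\le\varepsilon(D)\|\xi\|_2,\qquad\text{where }\varepsilon(D)=\|\omega\|\sum_{j>D}p(j)\kappa^{-j/2}\longrightarrow0.
\end{equation}

\begin{proposition}\label{prop:amenable}
Let $C\le G$ be amenable and let $Z=N_r(f(C))$. For large $D$, the set $Z$ does not $D$-separate any tight flat or any coset of a non-clique atom.
\end{proposition}

\begin{proof}
Suppose two points $x,y$ of such a coset are $D$-separated by $Z$, with $D$ large. Let $h\in C$. By Theorem~\ref{thrm:qi}, $f_h(x)$ and $f_h(y)$ are uniformly near points $x_h$ and $y_h$ of a common tight flat or coset of a non-clique atom. Also $f_h(Z)$ is uniformly close to $f(C)$. So there is $r'$ such that $Z'=N_{r'}(f(C))$ $D'$-separates $\{x_h,y_h\}$ for all $h\in C$, where $D'\to\infty$ as $D\to\infty$. Since $h\mapsto h\bar f(x)$ is injective, there is $\mu\ge|N_{r'}(1)|$ such that $h\mapsto x_h$ and $h\mapsto y_h$ are at most $\mu$-to-one. Neither $r'$ nor $\mu$ depends on $x$, $y$ or $D$.

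Let $\gamma_h$ be the random path from $x_h$ to $y_h$ given by Proposition~\ref{prop:paths}. It stays within a distance of $f(h)$ that does not depend on $h$, and it always meets $Z'$. So there is a finite set $\Sigma\subseteq C$ such that $\gamma_h$ always meets $N_{r'}(f(h\Sigma))$. By amenability there is a finite non-empty $\Phi\subseteq C$ with $|\Phi\Sigma|\le2|\Phi|$. Put $Z_\Phi=N_{r'}(f(\Phi\Sigma))\subseteq Z'$, so that $|Z_\Phi|\le2\mu|\Phi|$. For every $h\in\Phi$ we have
$$1\le\sum_{z\in Z_\Phi}\big(\omega_{D'}(x_h^{-1}z)+\omega_{D'}(y_h^{-1}z)\big).$$
Let $\xi=\sum_{h\in\Phi}(\delta_{x_h}+\delta_{y_h})$, so that $\|\xi\|_2\le2\sqrt{\mu|\Phi|}$. Summing over $h$ and using \eqref{eq:rd} gives
$$|\Phi|\le\langle\xi*\omega_{D'},\mathbf 1_{Z_\Phi}\rangle\le2\sqrt2\,\mu\,\varepsilon(D')\,|\Phi|.$$
This is false once $D$ is large enough.
\end{proof}

\subsection{Splitting results}

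We can now put the pieces together.

\begin{theorem}\label{thrm:split}
Let $\Gamma$ be a non-clique graph and $G$ a finitely generated group quasi-isometric to $A_\Gamma$.
\begin{enumerate}
\item If $G$ splits over a virtually $\Z^n$ subgroup, then some $n$-clique of $\Gamma$ contains a separating clique, and $A_\Gamma$ splits over $\Z^n$.
\item If $\Gamma$ has a tight $n$-clique, then $G$ splits over a virtually $\Z^n$ subgroup.
\item If $G$ splits over an amenable subgroup $C$, then $C$ contains $\Z^{|K|}$ for some tight clique $K$ of $\Gamma$.
\end{enumerate}
In particular, $G$ splits over a virtually abelian subgroup of rank at most $n$ if and only if $\Gamma$ has a separating clique with at most $n$ vertices.
\end{theorem}

\begin{proof}
(2) The tree of Theorem~\ref{thrm:tree} has an edge whose stabilizer shadows a tight flat of rank $n$, and so is virtually $\Z^n$. The action is minimal, so collapsing all other orbits of edges gives a splitting over this stabilizer.

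(3) The Bass--Serre tree of the splitting has no leaves. By Lemma~\ref{lem:tree}(2), some $Z=N_r(f(C))$ $D$-separates $A_\Gamma$ for every $D$. Propositions~\ref{prop:amenable} and~\ref{prop:contains}, the latter with $k=0$, give a tight flat $P=gA_K$ with $P\preceq f(C)$. By Theorem~\ref{thrm:tree} some subgroup $E\le G$ shadows $P$. Then $E$ is virtually $\Z^{|K|}$, and $E\cap C$ has finite index in $E$.

(1) Continue with this notation, and suppose $C_0\cong\Z^n$ has finite index in $C$. The group $E_0=E\cap C_0$ shadows $P$, so $|K|\le n$. For $h\in C_0$ we have $hE_0=E_0h\sim E_0$, so $f_h(P)\sim P$. By Theorem~\ref{thrm:qi}, $f_h(P)$ is uniformly close to a tight flat, and by Lemma~\ref{lem:cosets} this flat lies in $gA_{\st K}$. Hence $f(C_0)\preceq gA_{\st K}$, and $\Z^n$ coarsely embeds in $A_{\st K}$. The asymptotic dimension of $A_{\st K}$ is at most the size of the largest clique in $\st K$ \cite{wri12}, so this size is at least $n$. Every maximal clique of $\st K$ contains $K$. Thus $K$ lies in an $n$-clique $L$.

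That $A_\Gamma$ then splits over $\Z^n$ was observed in \cite{bgt26b}. Write $\Gamma=\Gamma_1\cup\Gamma_2$ with $\Gamma_1\cap\Gamma_2=K$, $\Gamma_i\ne K$ and $L\subseteq\Gamma_1$. Let $H=A_K$ if $L=K$. Otherwise let $H$ be an index two subgroup of $A_L$ containing $A_K$. Then $H\cong\Z^n$ and $A_\Gamma=A_{\Gamma_1}*_H(H*_{A_K}A_{\Gamma_2})$.

The last sentence of the theorem follows from (1) and (2), because a smallest separating clique is tight.
\end{proof}

\begin{corollary}\label{cor:raags}
If $A_\Gamma$ and $A_\Delta$ are quasi-isometric then, for every $n$, one splits over $\Z^n$ if and only if the other does, and $\Gamma$ has a tight $n$-clique if and only if $\Delta$ does.
\end{corollary}

\begin{proof}
If either group is abelian then the graphs are cliques of the same size, by growth. Otherwise apply Theorem~\ref{thrm:split}(1) and Theorem~\ref{thrm:qi} in both directions.
\end{proof}

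We finish by showing that in Theorem~\ref{thrm:split}(2) it is not enough to assume that $A_\Gamma$ splits over $\Z^n$.

\begin{example}\label{ex:sharp}
Let $\Gamma$ be two disjoint edges. Then $A_\Gamma=\Z^2*\Z^2$ splits over $\Z$. Let $\rho$ be an automorphism of $\Z^2$ of order $6$, put $H=\Z^2\rtimes\langle\rho\rangle$, and let
$$G=H*_{\langle\rho\rangle}H=A_\Gamma\rtimes\langle\rho\rangle.$$
Suppose $G$ splits over a two-ended subgroup. The group $H$ is the $(2,3,6)$ triangle group, so it fixes a vertex whenever it acts on a tree without inversions \cite[I.6.5]{serre80}. The two copies of $H$ have no common fixed vertex in the Bass--Serre tree, so $\rho$ fixes an edge. Thus $\rho$ lies in a two-ended subgroup. It normalizes an infinite cyclic subgroup there, and $\rho^2$ centralizes that subgroup. But $\rho^2$ fixes no non-zero element of $\Z^2$. By normal forms in free products, it centralizes no non-trivial element of $A_\Gamma$, so its centralizer in $G$ is finite. This contradiction shows that $G$ does not split over any two-ended subgroup.
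\end{example}

\end{document}
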